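# Splitting and recombination of bright solitons on barriers of arbitrary width

Claude

*Autonomous unpublished manuscript*

## Abstract

A bright matter-wave soliton can be split and recombined on a repulsive barrier, but a barrier wider than the soliton sorts the atoms by velocity and gives little interference. The best existing remedy shrinks the barrier below the optical wavelength. Here we show that a narrow barrier is unnecessary. For fast solitons, velocity filtering is governed only by the curvature of the potential at its maximum, which can be increased at fixed beam waist by immersing the barrier in a wider attractive well. We solve the complete interferometer sequence for the quasi-one-dimensional Gross-Pitaevskii equation, with a rigorous error bound that vanishes at high velocity. Two Gaussian beams, however wide, give a contrast as close to unity as desired. If the interaction strength is doubled at the splitting, the limiting contrast bound is independent of the interrogation time. Recombining after whole trap periods also removes the sensitivity to barrier position that obscured the fringes in experiment.

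---

Bright solitons in attractive Bose-Einstein condensates do not disperse, which suits them to atom interferometry with long interrogation times. They can be split by Bragg pulses [1] or by collision with a barrier [2–5]. Wales *et al.* [6] realised splitting and recombination on a Gaussian barrier in a harmonic trap and identified two obstacles. The first is velocity filtering: a wide barrier transmits the faster atoms and reflects the slower ones, which they concluded rules out such barriers for interferometry. The second is that resolving the fringes required the barrier position to be stable to about 0.1 µm relative to the trap centre, whereas it fluctuated by 1.3 µm.

Grimshaw, Billam and Gardiner [7] addressed the first obstacle with the geometric potential of a dark state in a three-level atom. Their simulations approach unit contrast as the width of this subwavelength barrier tends to zero. Another line of work places the whole soliton in a quantum superposition of two paths [8,9], a regime different from the mean-field one considered here.

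Rigorous results have concerned a single collision. Holmer, Marzuola and Zworski proved that a fast soliton splits on a repulsive δ-function [10], and Datchev and Holmer treated the attractive case [11]. Perelman treated decaying potentials with nonlinearities of quintic type [12]. For the cubic equation and a fixed potential of finite width, Hogan and Murphy proved that a fast soliton is simply transmitted [13]. We know of no earlier proof covering both splitting and recombination.

In this work, we remove both obstacles with one internal state and two Gaussian beams, neither of which needs to be narrow. We derive the output of the full nonlinear sequence for any smooth potential with a single nondegenerate highest point. We then bound its deviation from an ideal fringe, and show that some attraction is necessary at limited optical resolution. All results are analytic.

## Results

### Splitting on an immersed barrier

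We use the soliton units of Ref. [6], with length $\ell_s=\hbar/(2m\omega_r|a_s|N)$ and velocity $\hbar/(m\ell_s)$. Here $m$ is the atomic mass, $\omega_r$ the radial trap frequency, $a_s$ the initial scattering length and $N$ the atom number. The Gross-Pitaevskii equation (GPE) is

$$
i\partial_t\psi=\Big[-\tfrac12\partial_z^2+\tfrac12\omega^2z^2+v^2U(z-z_{\rm off})\,\mathbb 1_{\rm on}(t)-g(t)|\psi|^2\Big]\psi ,\qquad \|\psi\|=1, \tag{1}
$$

where $v$ is the soliton speed at the trap centre and $\|\cdot\|$ is the $L^2$ norm. We write $f$ for the ground state with $g=1$ and no barrier. In a weak trap it is close to the free soliton $\frac12\,\mathrm{sech}(z/2)$.

The splitter $U$ may be any real Schwartz function (smooth, with all derivatives decaying rapidly) satisfying

$$
U(0)=\tfrac12,\qquad U(x)<\tfrac12\ \ (x\neq0),\qquad U''(0)=-1/\eta^2<0. \tag{2}
$$

Its height therefore equals the kinetic energy per atom. We show in Methods that, apart from constant phases and delays, a collision multiplies the Fourier transform of the soliton envelope by

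$$
T(k)=\frac{e^{i\chi(\eta k)}}{\sqrt{1+e^{-2\pi\eta k}}},\qquad R(k)=\frac{e^{i\chi(\eta k)}}{\sqrt{1+e^{2\pi\eta k}}} \tag{3}
$$

on transmission and reflection respectively. Here $k$ is the wavenumber relative to $v$, and $\chi(\epsilon)=O(|\epsilon|^3)$ is $\arg\Gamma(\frac12-i\epsilon)$ with its linear term removed. These are the known amplitudes for linear scattering at a parabolic maximum [14–16]. We also write $T$ and $R$ for the corresponding operators.

Velocity filtering is thus controlled by $\eta$ alone. A bare Gaussian of waist $w$ has $\eta=w/\sqrt2$ at every speed, so a faster launch does not cure a wide barrier. The curvature is tied to the waist, however, only because the beam height is tied to the kinetic energy. We break this link by adding a red-detuned beam of twice the waist:

$$
U(x)=\tfrac12\Big[n^2e^{-2x^2/w^2}-(n^2-1)\,e^{-2x^2/(2w)^2}\Big],\qquad n\ge1 . \tag{4}
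$$

Since $U(x)\le\frac12e^{-x^2/2w^2}$, Eq. (2) holds. Differentiating twice gives

$$
\eta=w\sqrt{\frac{2}{3n^2+1}}. \tag{5}
$$

The well plays the part of the immersion medium in a microscope. It accelerates the atoms by a factor of order $n$ while preserving their energy spread. The wavepacket is stretched, and its momentum spread reduced, by the same factor. Leaving the well reverses the stretching for both daughter solitons.

### Recombination

We consider the following sequence.

1. The soliton $f(z+v/\omega)$ is released from rest at $t=-\pi/2\omega$.
2. The splitter is on for $|t|\le\tau$ and $|t-t_j|\le\tau$, where $t_j=j\pi/\omega$ and $j\ge1$ counts half periods. We take $\tau=v^{-3/4}$, which at large $v$ is much longer than a collision.
3. The interaction strength is $1$ for $t<0$ and a constant $g\in[0,2]$ afterwards. The choice $g=1$ leaves the scattering length untouched.
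4. At $t=\pi/2\omega$, a signal phase $\phi\in[0,2\pi]$ is imprinted on the right-hand daughter.
5. At $t_j+\tau$ we record the fraction $P$ of atoms on the left of the barrier if $j$ is even, or on the right if $j$ is odd.

Perfect velocity filtering would leave the recorded port empty. The geometry of Ref. [6] has $j=1$.

Let $\Phi_t$ be the nonlinear evolution under Eq. (1) with strength $g$ and no barrier. Let $\Pi u(z)=u(-z)$, and set $M=\Pi^j\Phi_{t_j}$. The map $M$ does not depend on $v$ or $U$.

**Result 1 (output of the nonlinear interferometer).** *Let $U$ satisfy Eq. (2). Suppose either that $j$ is even and $|z_{\rm off}|\le v^{1/5}$, or that $j$ is odd, $U$ is even and $z_{\rm off}=0$. Then, for $v\ge2$,*

$$
|P-P_\eta(\phi)|\le C_1v^{-1/5}\ln v,\qquad P_\eta(\phi)=\big\|e^{i\phi}R\,M(Tf)+T\,M(Rf)\big\|^2, \tag{6}
$$

*where $C_1$ is independent of $v$, $\phi$ and $z_{\rm off}$.*

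The limiting fringe depends on the splitter only through $\eta$. For even $j$ it is independent of the barrier offset and of any asymmetry in $U$.

**Result 2 (quality of the fringe).**

*(a) For every $g\in[0,2]$ and $\eta\le1$,*

$$
|P_\eta(\phi)-\cos^2(\phi/2)|\le C_2\eta^2, \tag{7}
$$

*where $C_2$ depends only on $\omega$ and $j$.*

*(b) For $g=2$ and $\eta\le1$, there are phases $\phi_j(\eta)$ such that*

$$
|P_\eta(\phi)-\cos^2[(\phi-\phi_j)/2]|\le C_3\eta^2\quad\text{for all } j, \tag{8}
$$

*where $C_3$ depends only on $\omega$.*

*(c) For $g=0$ and every $\eta>0$,*

$$
P_\eta(\phi)=\mathcal C\cos^2(\phi/2),\qquad \mathcal C=\int\mathrm{sech}^2(\pi\eta k)\,|\hat f(k)|^2dk. \tag{9}
$$

Combining Eqs. (5)–(7) gives our main conclusion. For the two-beam splitter with $n\ge\max(1,w)$,

$$
\boxed{\;\big|P-\cos^2(\phi/2)\big|\le \frac{2C_2w^2}{3n^2+1}+C_1v^{-1/5}\ln v\;} \tag{10}
$$

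Given any waist, choosing $n$ makes the first term as small as desired, and then choosing $v$ does the same for the second. The contrast, defined as $\max_\phi P-\min_\phi P$, can therefore be brought arbitrarily close to one.

## Discussion

Equation (9) isolates the effect of the splitter and gives explicit numbers. For the free-soliton profile, $|\hat f|^2=\frac\pi2\,\mathrm{sech}^2(\pi k)$ and $\langle k^2\rangle=1/12$. The inequalities $\mathrm{sech}^2y\ge1-y^2$ and $|\hat f|^2\le\pi/2$ give

$$
1-\pi^2\eta^2/12\le\mathcal C\le1/\eta. \tag{11}
$$

The parameters of Ref. [6] ($^{85}$Rb, $N=2500$, $a_s=-10a_0$, $\omega_r=2\pi\times40$ Hz, axial frequency 1.4 Hz) give $\ell_s=1.12$ µm and $\omega=0.015$. The table evaluates Eq. (11) for the two waists used there. It refers to $g=0$ and the high-velocity limit.

| Barrier waist | $w$ | $n$ | $\eta$ | Contrast $\mathcal C$ |
|---|---|---|---|---|
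| 3.6 µm, bare | 3.2 | 1 | 2.26 | at most 0.45 |
| 3.6 µm, immersed | 3.2 | 12 | 0.22 | at least 0.96 |
| 10.6 µm, bare | 9.4 | 1 | 6.7 | at most 0.16 |
| 10.6 µm, immersed | 9.4 | 36 | 0.21 | at least 0.96 |

Within the class (2), the attractive well cannot be avoided. Suppose that the optics pass only spatial frequencies up to $K$. Let $n_{\max}=(1-2\inf U)^{1/2}$ be the largest factor by which the atoms are accelerated. Then $U$ stays within $n_{\max}^2/4$ of a constant, so Bernstein's inequality for band-limited functions [17] gives $|U''|\le K^2n_{\max}^2/4$. Hence

$$
\eta\ge\frac{2}{Kn_{\max}}. \tag{12}
$$

A purely repulsive potential has $n_{\max}=1$ and so $\eta\ge2/K$, whatever its shape. Going well below this requires a depth of at least order $v^2/(K\eta)^2$. Equation (5) attains this scaling, with $w$ in the role of $1/K$.

The insensitivity to offset has a simple origin. After half a period, the two interfering paths reflect from opposite faces of the barrier, which produces the phase $4vz_{\rm off}$ found in Ref. [6]. After a whole period, each path contains one transmission and one reflection from the *same* face, so the offset cancels. The tolerance changes from $|z_{\rm off}|\ll1/v$ to a range that grows with $v$.

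This common-path principle is known from ring geometries [5] and from Bragg interferometers closed after a full oscillation [18,19]. Result 1 shows that it survives the nonlinear flight and the intermediate collisions between the daughters, for any splitter satisfying Eq. (2). A constant force is equivalent to an offset, so it cancels too. Even $j$ therefore suits modulated signals, while odd $j$ remains sensitive to static forces.

The scheme replaces a demand on resolution with demands on depth and intensity stability. To illustrate the scales, $v=10$ corresponds to 6.7 mm/s and a launch distance of 0.76 mm. The two immersed entries in the table then need red-detuned beams about 32 µK and 290 µK deep. A height error $\delta V$ shifts $k$ in Eq. (3) by about $\delta V/v$. We therefore estimate that the relative power of the beams must be stable to well within $2/(\pi\eta n^2v)$, which is $2\times10^{-3}$ and $2\times10^{-4}$ respectively.

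The analysis has limits. We have not evaluated the constants, and $C_1$ depends on both $U$ and $j$. Equation (10) therefore does not certify a particular finite speed, and it says nothing about the speeds $v\approx1$–$3$ of Ref. [6]. In Eq. (8), the limit $v\to\infty$ is taken at each fixed $j$. The model also omits transverse excitation, trap anharmonicity [20] and quantum phase diffusion [2,21], none of which immersion is designed to remove.

## Conclusion

We have proved, within the quasi-1D GPE, that the width of a barrier does not limit the contrast of a soliton interferometer. The relevant quantity is the curvature at the top of the potential, and a second, wider Gaussian beam makes it adjustable. The remaining loss of contrast falls at least as fast as the inverse of the well depth. With a doubled interaction strength, this bound holds for any number of oscillations. Closing the interferometer after whole periods also makes the fringe insensitive to the barrier position.

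## Methods

### Gross-Pitaevskii model

Throughout, $C$ denotes a constant independent of $v$, and $\delta_v=v^{-1/5}\ln v$. Errors in wavefunctions are measured in $L^2$. It suffices to prove Result 1 for large $v$. We write $\|u\|_\Sigma^2=\|u\|^2+\|u'\|^2+\|zu\|^2$.

We use the following standard facts about the 1D cubic equation with a harmonic potential plus a Schwartz potential [22,23]. Solutions with data in $\Sigma$ are global and conserve their norm. They conserve energy while the coefficients are constant, and Schwartz data remain Schwartz. The ground state $f$ is positive, even and Schwartz. Without the barrier, the Strichartz estimate on an interval $I=[t_0,t_1]$ with $|I|\le\pi/2\omega$ reads

$$
\|\psi\|_{L^4(I;L^\infty)}\le C\Big(\|\psi(t_0)\|+\int_I\big\||\psi|^2\psi\big\|\,dt\Big).
$$

We need three further properties.

*Stability.* For $\|\psi\|\le1$, the integral above is at most $|I|^{1/2}\|\psi\|^2_{L^4L^\infty}$. A continuity argument bounds $\|\psi\|_{L^4L^\infty}$ on intervals of a fixed short length. Hence $\int\|\psi\|_\infty^2dt\le C$ on any fixed interval, regardless of the velocity.

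Now let $\tilde\psi$ obey the same bound and solve the barrier-free GPE with a residual $e(t)$. Since $\big||a|^2a-|b|^2b\big|\le\frac32(|a|^2+|b|^2)|a-b|$, Gronwall's inequality gives

$$
\|\psi(t)-\tilde\psi(t)\|\le C\Big(\|\psi(t_0)-\tilde\psi(t_0)\|+\int_{t_0}^t\|e\|\,dt'\Big). \tag{13}
$$

In particular, $M$ is Lipschitz in $L^2$ for norms at most one, uniformly for $g\in[0,2]$.

*Centre-of-mass motion.* Let $u$ solve the barrier-free GPE and let $\ddot q=-\omega^2q$. Substitution shows that

$$
u(t,\pm z-q)\,e^{i(\pm\dot qz-q\dot q/2)} \tag{14}
$$

is also a solution. This is the harmonic potential theorem [24].

*Peak density.* We model the phase imprint as multiplication by $e^{i\phi\Theta(z)}$, where $\Theta$ rises smoothly from 0 to 1 across $[-1,1]$. The initial energy is $O(v^2)$, the splitter is bounded by $Cv^2$, and $\int|\psi|^4\le\|\psi'\|$. Each of the finitely many switching events thus changes the energy by $O(v^2)$. It follows that

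$$
\|\psi\|_\infty^2\le\|\psi\|\,\|\psi'\|\le Cv \tag{15}
$$

throughout the sequence.

### Soliton beam-splitter

Let $s$ be $v$ times the time measured from the centre of a window, so that $|s|\le s_0=v^{1/4}$. Define right- and left-moving packets by

$$
\mathcal W_\pm[u]=u(\pm z-s)\,e^{\pm ivz-ivs/2}.
$$

By a *shift* we mean an operator $u(y)\mapsto e^{i\theta}u(y+\Delta)$ with $\theta$ real and $\Delta=O(v^{1/5})$. Shifts are unitary and commute with each other and with $T$ and $R$.

**Scattering lemma.** *There are shifts $\Lambda_0,\Lambda_+,\Lambda_-$, depending only on $U$, $v$ and $z_{\rm off}$, with the following property. Let $u_1,u_2$ be shifts of fixed Schwartz functions. If $\psi=\mathcal W_+[u_1]+\mathcal W_-[u_2]+O(\delta_v)$ at $s=-s_0$, then at $s=s_0$*

$$
\psi=\mathcal W_+[\Lambda_0Tu_1+\Lambda_+Ru_2]+\mathcal W_-[\Lambda_-Ru_1+\Lambda_0Tu_2]+O(\delta_v). \tag{16}
$$

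*If $U$ is even and $z_{\rm off}=0$, then $\Lambda_+=\Lambda_-$.*

Treating a fast collision as nearly linear follows Ref. [10]. The linear construction uses the known description of a barrier top as a Fourier transform between incoming and outgoing separatrices [15,25]. We give it in full because the nonlinear step needs a bound on the density.

**Step 1: reduction.** Put $x=z-z_{\rm off}$, $h=1/v$, $\lambda=1/\eta$ and

$$
p(x)=\mathrm{sgn}(x)\sqrt{1-2U(x)}.
$$

By Eq. (2), $p$ is smooth, vanishes only at $0$, and satisfies $p=\lambda x+O(x^2)$. Without the trap and the nonlinearity, $e^{-ivs/2}\Psi$ solves Eq. (1) when

$$
\mathcal L\Psi\equiv i\partial_s\Psi+\frac h2\Psi''+\frac{p^2}{2h}\Psi=0.
$$

We construct a piecewise smooth $\Psi$ whose jumps in time, and whose mismatches with the required initial and final states, are $O(\delta_v)$. It will satisfy

$$
\int\|\mathcal L\Psi\|\,ds\le C\delta_v,\qquad\int\|\Psi\|_\infty\,ds\le Ch^{-3/10}\ln(1/h),\qquad\|x^2\Psi\|\le Cs_0^2. \tag{17}
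$$

The construction is linear in the envelope, and translating the envelope by $O(v^{1/5})\ll s_0$ only moves the origin of $s$. It suffices to treat one incoming packet whose envelope $u$ is smooth and supported in $[-1,1]$. All errors below are bounded by a fixed Sobolev norm of $u$.

To recover a general Schwartz envelope, use a partition of unity to write it as a sum of translates of such pieces. Their norms decrease rapidly, so the errors are summable. Pieces translated by more than $v^{1/5}$ have total norm smaller than any power of $h$ and are dropped.

**Step 2: motion to and from the top.** Define

$$
S(x)=\int_0^xp\,dy,\qquad\xi(x)=x\exp\int_0^x\Big(\frac{\lambda}{p(y)}-\frac1y\Big)dy.
$$

Then $\xi$ is a smooth increasing change of coordinate on $\mathbb R$, with $p\xi'=\lambda\xi$ and $\xi=x+O(x^2)$. As $x\to\pm\infty$,

$$
|p|\simeq1,\qquad S\simeq|x|+c_\pm,\qquad\eta\ln|\xi|\simeq|x|+b_\pm \tag{18}
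$$

for constants $b_\pm,c_\pm$, with rapidly decaying errors.

Introduce the norm-preserving maps

$$
J\alpha(x)=\sqrt{\xi'(x)}\,\alpha(\xi(x)),\qquad D_\sigma\alpha(\xi)=\sigma^{-1/2}\alpha(\xi/\sigma),\qquad E_\pm u(\xi)=\mathbb 1_{\pm\xi>0}\frac{u(\eta\ln|\xi|)}{\sqrt{\lambda|\xi|}}.
$$

On the side $\pm x>0$ they satisfy

$$
JD_\sigma E_\pm u=|p|^{-1/2}\,u\big(\eta\ln|\xi(x)|-\eta\ln\sigma\big). \tag{19}
$$

For a Schwartz function $\alpha$ and $\sigma\propto e^{\pm\lambda s}$, the amplitude $A=JD_\sigma\alpha$ solves $\partial_sA\pm(pA'+\frac12p'A)=0$. Consequently

$$
\mathcal L\big(Ae^{\pm iS/h}\big)=\tfrac h2A''e^{\pm iS/h}.
$$

We also have

$$
\|A''\|\le C(1+\sigma^{-2}),\qquad\|A\|_\infty\le C(1+\sigma^{-1/2}).
$$

For $|x|\le1$ these bounds follow from the chain rule. For $|x|\ge1$ they follow from Eq. (19), since $|p|$ is bounded below there and $\alpha=E_+u_++E_-u_-$ with $u_\pm$ Schwartz.

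We use these solutions only while $\sigma\ge\sigma_*=h^{2/5}$. Their contribution to the first integral in Eq. (17) is $O(hs_0+h\sigma_*^{-2})=O(h^{1/5})$. Their contribution to the second is $O(s_0+\sigma_*^{-1/2})=O(h^{-1/4})$. The moment bound follows from Eqs. (18) and (19).

For a packet entering from side $\nu=\pm$, take

$$
\Psi=e^{ivc_\nu}e^{-iS/h}JD_\sigma\alpha,\qquad\alpha=E_\nu\Pi u,\qquad\sigma=e^{\lambda(b_\nu-s)}.
$$

At $s=-s_0$ this agrees with $u(-|x|-s)e^{-iv|x|}$ on that side to all orders in $h$, by Eqs. (18) and (19). It reaches $\sigma=\sigma_*$ at $s_1=b_\nu-\eta\ln\sigma_*$.

**Step 3: passage over the top.** At $\sigma=\sigma_*$, replacing $J$ by the identity costs $O(\sigma_*)$. Replacing $S$ by $\lambda x^2/2$ costs $O(\sigma_*^3/h)=O(h^{1/5})$. We make both replacements and then evolve exactly with $p^2$ replaced by $\lambda^2x^2$. The propagator for a duration $L$ is

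$$
\sqrt{\frac{\lambda}{2\pi ih\sinh\lambda L}}\;\exp\frac{i\lambda[(x^2+y^2)\cosh\lambda L-2xy]}{2h\sinh\lambda L}.
$$

Choose $\sinh\lambda L=\lambda\sigma_*^2/h$, so that $L=O(\ln v)$. With $\mathcal F$ the unitary Fourier transform, the propagator maps

$$
e^{-i\lambda x^2/2h}D_{\sigma_*}\alpha\;\longmapsto\;e^{-i\pi/4}e^{i\lambda x^2/2h}D_{\sigma_*}\big[e^{i\kappa\xi^2}\mathcal F(e^{i\kappa\xi^2}\alpha)\big], \tag{20}
$$

where $\kappa=\frac12e^{-\lambda L}=O(h^{1/5})$.

To bound the error at an elapsed time $s'\le L$, conjugate the Heisenberg operators for $x$ and $-ih\partial_x$ by $e^{-i\lambda x^2/2h}D_{\sigma_*}$. They act on $\alpha$ as

$$
\sigma_*e^{-\lambda s'}\xi-\frac{ih\sinh\lambda s'}{\lambda\sigma_*}\partial_\xi,\qquad-\lambda\sigma_*e^{-\lambda s'}\xi-\frac{ih\cosh\lambda s'}{\sigma_*}\partial_\xi .
$$

All four coefficients are $O(\sigma_*)$. Therefore $\|x^l\Psi\|\le C\sigma_*^l$ for $l\le3$, and

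$$
\|\Psi\|_\infty^2\le\|\Psi\|\|\Psi'\|\le C\sigma_*/h=Ch^{-3/5}.
$$

Since $|p^2-\lambda^2x^2|\le C|x|^3$, we obtain $\|\mathcal L\Psi\|\le Ch^{1/5}$. Integrating over the duration $L$ gives Eq. (17) for this stage.

At a further cost $O(h^{1/5})$, we drop $\kappa$ and restore $J$ and $S$. We continue with the outgoing solution of Step 2:

$$
\Psi=e^{ivc_\nu}e^{iS/h}JD_\sigma\big(e^{-i\pi/4}\mathcal F\alpha\big),\qquad\sigma=\sigma_*e^{\lambda(s-s_1-L)}.
$$

**Step 4: outgoing envelopes.** Apart from a shift, the envelope leaving on side $\nu'$ is $e^{-i\pi/4}E_{\nu'}^*\mathcal FE_\nu\Pi u$. This operator is bounded and commutes with translations, so it is a Fourier multiplier. We evaluate it on $u=e^{iky}$, with $\epsilon=\eta k$, using the Mellin integral

$$
\int_0^\infty e^{\pm i|\zeta|r}r^{-1/2-i\epsilon}dr=\Gamma(\tfrac12-i\epsilon)\,e^{\pm i\pi/4\pm\pi\epsilon/2}\,|\zeta|^{-1/2+i\epsilon}.
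$$

The upper sign applies to transmission ($\nu'=-\nu$) and the lower to reflection. The multipliers are

$$
\frac{\Gamma(\frac12-i\epsilon)\,e^{\pi\epsilon/2}}{\sqrt{2\pi}},\qquad-i\,\frac{\Gamma(\frac12-i\epsilon)\,e^{-\pi\epsilon/2}}{\sqrt{2\pi}}.
$$

Since $|\Gamma(\frac12-i\epsilon)|^2=\pi/\cosh\pi\epsilon$, these equal $T$ and $-iR$ up to a common translation.

By Eqs. (18) and (19), at $s=s_0$ the remaining phase is $v(c_\nu+c_{\nu'})$. The remaining translation is $b_\nu+b_{\nu'}+L-2\eta\ln\sigma_*=O(\ln v)$. Both are symmetric in $\nu$ and $\nu'$, so a single $\Lambda_0$ describes transmission in either direction. For even $U$ we have $b_+=b_-$ and $c_+=c_-$.

Returning from $x$ to $z$ leaves $\Lambda_0$ unchanged. It adds a phase $\mp2vz_{\rm off}$ and a translation $\mp2z_{\rm off}$ to $\Lambda_\pm$.

**Step 5: trap and nonlinearity.** The true solution $\psi$ obeys a linear equation with the additional real potential $\frac12\omega^2z^2-g(t)|\psi|^2$. That evolution is unitary. By Duhamel's formula, $\|\psi-e^{-ivs/2}\Psi\|$ therefore exceeds the errors already counted by at most

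$$
h\int\Big(\tfrac12\omega^2\|z^2\Psi\|+2\|\psi\|\,\|\psi\|_\infty\|\Psi\|_\infty\Big)ds\le Chs_0^3+Ch^{1-1/2-3/10}\ln(1/h)=O(\delta_v).
$$

Here we used Eqs. (15) and (17). This proves the lemma. ∎

### Complete interferometer sequence

Consider Eq. (14) with $q=(v/\omega)\sin\omega t-\Delta\cos\omega t$ and $\Delta=O(v^{1/5})$. For $|t|\le\tau$,

$$
q=vt-\Delta+O(v^{-5/4}),\qquad\dot q=v+O(v^{-1/2}),
$$

and the packet lies at $|z|=O(v^{1/4})$. The solution (14) therefore equals

$$
e^{iv\Delta/2}\,\mathcal W_\pm[u(0,\cdot+\Delta)]+O(v^{-1/4}).
$$

Near $t_j$ the same formula holds with $u(0)$ replaced by $\Pi^ju(t_j)$, and with the direction reversed if $j$ is odd. A shift is thus carried unchanged from one window to the next.

The released soliton is exactly of the form (14) with $\Delta=0$. By the scattering lemma, the state after the first window is, up to a global phase,

$$
\mathcal W_+[\Lambda_0Tf]+\mathcal W_-[\Lambda_-Rf]+O(\delta_v).
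$$

Let $\psi_\pm$ be the solutions (14) that match these two packets. Their envelopes are $\Phi_t(Tf)$ and $\Phi_t(Rf)$, which are Schwartz and independent of $v$. Call their trajectories $q_\pm$. The sum $\psi_++\psi_-$ solves the GPE with a residual bounded by

$$
C\|\psi_+\psi_-\|\le C(1+|q_++q_-|)^{-2}.
$$

The separation $q_++q_-$ is a sinusoid of amplitude at least $2v/\omega$, so this residual has time integral $O(1/v)$. The phase imprint multiplies $\psi_+$ by $e^{i\phi}$ and leaves $\psi_-$ unchanged, up to an error smaller than any power of $1/v$. By Eq. (13), the total error is still $O(\delta_v)$ when the second window opens.

For even $j$, the incoming envelopes are $u_1=e^{i\phi}\Lambda_0M(Tf)$ and $u_2=\Lambda_-M(Rf)$. By Eq. (16), the left-moving output has envelope

$$
\Lambda_0\Lambda_-\big[e^{i\phi}R\,M(Tf)+T\,M(Rf)\big].
$$

The offset appears only in the unitary prefactor.

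For odd $j$, the two inputs are interchanged. The right-moving output has envelope

$$
\Lambda_0\big[e^{i\phi}\Lambda_+R\,M(Tf)+\Lambda_-T\,M(Rf)\big],
$$

and $\Lambda_+=\Lambda_-$ under the stated hypotheses.

In both cases the two outputs lie at a distance $s_0[1+o(1)]$ on either side of the barrier. The population on one side is therefore the squared norm of the corresponding envelope, up to $O(\delta_v)$. This proves Result 1. ∎

### Fringe contrast

Constants are now independent of $\eta\le1$. Let $T_0$ and $R_0$ have multipliers $|T(k)|$ and $|R(k)|$, whose squares are $\frac12[1\pm\tanh(\pi\eta k)]$. The outer factor $e^{i\chi}$ in Eq. (6) is common to both terms, so

$$
P_\eta=\|e^{i\phi}R_0M(Tf)+T_0M(Rf)\|^2. \tag{21}
$$

Because $f$ is even and Schwartz, each of $Tf$, $Rf$, $T_0f$ and $R_0f$ has squared norm exactly $\frac12$ and differs from $f/\sqrt2$ by $O(\eta)$ in $\Sigma$. Energy conservation bounds the derivatives of their images under $M$ in $L^2$, uniformly in $j$.

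We use one observation twice. Suppose that $\|a\|^2=\frac12$ and $\|a-a_0\|=O(\eta)$, where $a_0$ is even and $\|a'\|,\|a_0'\|\le C$. Then

$$
\|R_0a-a_0/\sqrt2\|=O(\eta),\qquad\|R_0a\|^2=\tfrac14+O(\eta^2), \tag{22}
$$

and likewise for $T_0$. The first estimate holds because $\big||R(k)|-2^{-1/2}\big|\le C\eta|k|$. The second holds because $|\hat a_0|^2$ is even, so that

$$
\Big|\int\tanh(\pi\eta k)|\hat a|^2dk\Big|=\Big|\int\tanh(\pi\eta k)\big(|\hat a|^2-|\hat a_0|^2\big)dk\Big|\le\pi\eta\,\|a-a_0\|\,\big(\|a'\|+\|a_0'\|\big).
$$

For Result 2(a), recall that $\chi(\epsilon)=O(|\epsilon|^3)$ and that $M$ is Lipschitz. We may therefore replace the inner $T$ and $R$ in Eq. (21) by $T_0$ and $R_0$ at a cost $O(\eta^3)$.

Set $u=R_0M(T_0f)$. Parity exchanges $T_0$ with $R_0$ and commutes with $M$, so $T_0M(R_0f)=\Pi u$. Separating $u$ into even and odd parts gives

$$
P_\eta=4\|u\|^2\cos^2(\phi/2)-4\|u_{\rm odd}\|^2\cos\phi+O(\eta^3).
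$$

Apply Eq. (22) with $a=M(T_0f)$ and the even function $a_0=M(f/\sqrt2)$. This gives $4\|u\|^2=1+O(\eta^2)$ and $\|u_{\rm odd}\|=O(\eta)$, which proves Eq. (7).

For Result 2(c), linear harmonic evolution gives $M=(-i)^j$. Equation (9) then follows from $4|T(k)R(k)|^2=\mathrm{sech}^2(\pi\eta k)$, for any $\eta>0$. ∎

### Long interrogation times

For $g=2$, each daughter multiplied by $\sqrt2$ solves the $g=1$ equation with unit norm. It therefore conserves

$$
\mathcal E[u]=\tfrac12\int\big(|u'|^2+\omega^2z^2|u|^2-|u|^4\big)dz.
$$

We need a quantitative form of orbital stability [26], which we obtain by completing a square in the manner of Bogomolny [27].

Let $H=-\frac12\partial_z^2+\frac12\omega^2z^2-f^2$, so that $Hf=\mu f$. Since $f>0$, it is the lowest eigenfunction of $H$, separated from the rest of the spectrum by a gap $\gamma>0$. Put $Q=-f'/f$. This grows at most linearly, because $f$ is a decaying solution of $f''=[\omega^2z^2+O(1)]f$.

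For $u\in\Sigma$ with $\|u\|=1$, define $G(z)=\int_{-\infty}^z(|u|^2-f^2)$ and $\Delta\mathcal E=\mathcal E[u]-\mathcal E[f]$. Expanding the quartic term and integrating by parts give

$$
\Delta\mathcal E=\langle u,(H-\mu)u\rangle-\tfrac12\int G'^2,\qquad\langle u,(H-\mu)u\rangle=\tfrac12\|u'+Qu\|^2. \tag{23}
$$

Using $|u|^2=f^2+G'$ and $G(\pm\infty)=0$, we also find

$$
\mathrm{Re}\int G\bar u(u'+Qu)=-\tfrac12\int G'^2-\tfrac12\int Q'G^2,\qquad\int G^2|u|^2=\int G^2f^2.
$$

Together these yield the identity

$$
2\Delta\mathcal E=\|u'+(Q+G)u\|^2+\int BG^2,\qquad B=Q'-f^2. \tag{24}
$$

The weight $B$ is positive. Indeed, $f^2B=f'^2-ff''-f^4$, and the equation for $f$ gives $(f^2B)'=-2\omega^2zf^2$. Hence

$$
f^2B=2\omega^2\int_{|z|}^\infty yf^2dy.
$$

Since $f$ is even, $|(f^2)'(y)|\le|y|\,\|(f^2)''\|_\infty$. It follows that

$$
f^4=-2\int_{|z|}^\infty f^2(f^2)'\,dy\le\beta f^2B,\qquad\beta=\|(f^2)''\|_\infty/\omega^2 .
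$$

Thus $\|Gu\|^2=\int G^2f^2\le\beta\int BG^2$. The triangle and Cauchy-Schwarz inequalities applied to Eq. (24) now give

$$
\gamma\big(1-|\langle f,u\rangle|^2\big)\le\tfrac12\|u'+Qu\|^2\le(1+\beta)\,\Delta\mathcal E. \tag{25}
$$

For $u=\sqrt2\,Tf$ or $u=\sqrt2\,Rf$, Eq. (23) implies

$$
\Delta\mathcal E\le\langle u-f,(H-\mu)(u-f)\rangle\le C\|u-f\|_\Sigma^2=O(\eta^2).
$$

By conservation of energy and Eq. (25), there are phases $\theta_1,\theta_2$ such that

$$
M(Tf)=e^{i\theta_1}f/\sqrt2+O(\eta),\qquad M(Rf)=e^{i\theta_2}f/\sqrt2+O(\eta),
$$

with constants depending only on $\omega$.

Let $F_1=R_0M(Tf)$ and $F_2=T_0M(Rf)$. Equation (22) gives $\|F_{1,2}\|^2=\frac14+O(\eta^2)$ and $\|e^{-i\theta_1}F_1-e^{-i\theta_2}F_2\|^2=O(\eta^2)$. Expanding the last norm bounds $|\langle F_2,F_1\rangle|$ from below, and Cauchy-Schwarz bounds it from above. Hence $|\langle F_2,F_1\rangle|=\frac14+O(\eta^2)$.

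Substituting into Eq. (21), with $\phi_j=-\arg\langle F_2,F_1\rangle$, gives

$$
P_\eta=\tfrac12+\tfrac12\cos(\phi-\phi_j)+O(\eta^2)
$$

uniformly in $j$. This proves Result 2(b). ∎
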